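\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title[Building Graphs of Maximum Degree $\Delta$]{Building Graphs of Maximum Degree $\Delta$ in the Semi-Random Graph Process: The Optimal Excess over $\Delta n/2$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the semi-random graph process, an online algorithm builds a graph on $n$ vertices by choosing one end of each edge after the other end has been drawn at random. Building a given graph of maximum degree $\Delta$ may require $\Delta n/2$ rounds, and this bound is known to be correct to first order as $\Delta\to\infty$.

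We determine the order of the second term. For every large $\Delta\le\sqrt n$, the hardest graphs of maximum degree $\Delta$ take
\[
\frac{\Delta n}{2}+\Theta\Big(\sqrt{\min\{\Delta\ln\Delta,\ \ln n\}}+\ln\Delta\Big)\,n
\]
rounds. In particular, the optimal constant for bounded-degree spanning graphs is $\Delta/2+\Theta(\sqrt{\Delta\ln\Delta})$. The degree alone does not determine this excess: we show that a $K_{\Delta+1}$-factor can be built in $(\Delta/2+O(\ln\Delta))n$ rounds.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

In the \textit{semi-random graph process}, a graph on $[n]$ grows by one edge per round. Chance picks one end of the new edge, and an online algorithm then picks the other. The model is due to Michaeli, and its study began in~\cite{BHKPSS}. Its central problem is to find how many rounds are needed to build a prescribed spanning graph $H$. At least $e(H)$ rounds are needed, so the question is how many further rounds even the best algorithm must waste.

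For a Hamiltonian cycle, Frieze, Gao, MacRury, Pra\l{}at and Sorkin~\cite{FGMPS} showed that the optimal number of rounds lies between $1.26575n$ and $1.81701n$. Their lower bound exceeds the time needed for minimum degree two, because the algorithm has to commit to edges before it knows which vertices will be offered later. The general problem, in which $H$ is an arbitrary graph of maximum degree $\Delta$, goes back to a question of Alon. In this paper we find the worst-case waste in that problem up to an absolute constant factor. The constants are too crude to say anything new about $\Delta=2$, and the optimal constant for Hamiltonian cycles is not determined here.

\subsection{Definitions}

The process starts from the empty graph on $[n]$. In round $t$, a vertex $u_t$ is drawn uniformly at random, independently of the past. The algorithm picks $v_t\ne u_t$, and the edge $u_tv_t$ is added. Following~\cite{FGMPS}, we call $u_t$ a \textit{square} and say that it \textit{lands} on the vertex drawn. A \textit{strategy} is a rule, possibly randomized, for choosing $v_t$ from $u_t$ and the history. To \textit{pass} is to choose $v_t$ arbitrarily. Repeated edges are ignored.

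The graph $H$ has $n$ vertices, is known to the algorithm, and is \textit{built} once the current graph contains a copy of it. Both $H$ and $\Delta$ may depend on $n$. An event holds \textit{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$. For a sequence $H=(H_n)$, let $C_H$ be the infimum of all $c$ such that some strategy a.a.s.\ builds $H_n$ in $cn$ rounds. Throughout,
\[
\lambda:=\min\{\Delta\ln\Delta,\ \ln n\},\qquad f(n,\Delta):=\sqrt\lambda+\ln\Delta .
\]

\subsection{Main Results: Upper Bound}

Alon asked whether every graph of bounded degree can be built in $O(n)$ rounds. Ben-Eliezer, Gishboliner, Hefetz and Krivelevich~\cite{BGHK} proved that $(3/2+o(1))\Delta n$ rounds suffice as $\Delta\to\infty$, and that $(1/2+o(1))\Delta n$ rounds suffice if $\Delta=\omega(\ln n)$. Anastos, Collares, Erde, Kang, Schmid and Sorkin~\cite{ACEKSS} recently obtained $(1/2+o(1))\Delta n$ without the last restriction. We prove the following.

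\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for $2\le\Delta<n$, every $n$-vertex graph of maximum degree at most $\Delta$ can a.a.s.\ be built in $\big(\Delta/2+Cf(n,\Delta)\big)n$ rounds.
\end{theorem}

\subsection{Main Results: Lower Bound}

We know of no earlier result showing that the excess over $\Delta n/2$ can be an unbounded multiple of $n$. In fact, Theorem~\ref{thm:upper} is best possible.

\begin{theorem}\label{thm:lower}
There are absolute constants $c>0$ and $\Delta_0$ with the following property. If $\Delta_0\le\Delta\le\sqrt n$, then there is an $n$-vertex graph $H$ of maximum degree at most $\Delta$ which every strategy a.a.s.\ fails to build in $\big(\Delta/2+cf(n,\Delta)\big)n$ rounds.
\end{theorem}

The worst-case excess therefore passes through three regimes. Its order is
\[
\begin{cases}
n\sqrt{\Delta\ln\Delta} & \text{if } \Delta_0\le \Delta\le \ln n/\ln\ln n,\\
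n\sqrt{\ln n} & \text{if } \ln n/\ln\ln n\le\Delta\le e^{\sqrt{\ln n}},\\
n\ln\Delta & \text{if } e^{\sqrt{\ln n}}\le\Delta\le\sqrt n.
\end{cases}
\]
For constant $\Delta$, the setting of Alon's question, this reads as follows.

\begin{corollary}
The supremum of $C_H$ over all sequences $H$ of maximum degree at most $\Delta$ is $\Delta/2+\Theta(\sqrt{\Delta\ln\Delta})$ as $\Delta\to\infty$.
\end{corollary}

Here is the idea behind the square root. Suppose that $sn$ rounds remain, and that some edges are still missing between vertices with many twins. The algorithm can try to substitute other vertices for their ends. However, the common neighbours receive only enough squares to attach $O(s)$ substitutes, and each substitute is spoiled if $O(1)$ vertices receive no more squares. So the defect persists with probability $e^{-O(s^2)}$. It can still be cured by a vertex that receives $\Omega(\Delta)$ squares, but the density of such vertices is $e^{-\Omega(\Delta\ln\Delta)}$. Thus $s^2$ must reach the order of $\Delta\ln\Delta$ or of $\ln n$.

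\subsection{Main Results: Clique Factors}

The number of squares on a vertex fluctuates by about $\sqrt\Delta$, so one might suspect that all $\Delta$-regular graphs suffer an excess of this size. They do not.

\begin{theorem}\label{thm:clique}
There is an absolute constant $C$ such that, for every fixed $r\ge3$ and $n$ divisible by $r$, a $K_r$-factor can a.a.s.\ be built in $(r/2+C\ln r)n$ rounds.
\end{theorem}

\subsection{Further Related Works}

The optimal constant for minimum degree $k$ was found in~\cite{BHKPSS}. Bounds for perfect matchings appear in~\cite{GMP}, and bounds for triangle factors in~\cite{PS}. MacRury and Surya~\cite{MS} proved that perfect matchings and Hamiltonian cycles have sharp thresholds, without locating them. The construction of one large clique is studied in~\cite{GKP}.

Several of our ingredients are borrowed. Starting from a balanced orientation, and repairing an embedding by exchanging the roles of two vertices, are ideas of~\cite{BGHK}. Our Lemma~\ref{lem:cleanup} is a variant of the repair argument there. Attaching a substitute partly by its own squares and partly by those of its future neighbours, in separate subphases, is an idea of~\cite{ACEKSS}. The rule in Section~\ref{sec:balance_proof} is in the spirit of balanced allocation on graphs~\cite{PTW}, and Section~\ref{sec:clique} uses absorbers in the sense of~\cite{RRS}. Like the lower bound of~\cite{FGMPS}, ours exploits vertices that receive no further squares.

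The standard probabilistic estimates that we use are collected in the appendix as (A1)--(A5).

\section{Proof of Theorem~\ref{thm:upper}}

\subsection{Algorithmic Preliminaries}\label{sec:prelim}

We work in continuous time, with squares landing on each vertex according to an independent Poisson process of rate $1$. The number of rounds up to time $t$ is then Poisson with mean $tn$. By Chebyshev's inequality, it suffices to build $H$ by time $\Delta/2+O(f(n,\Delta))$. A vertex $x$ \textit{builds} the edge $xy$, or \textit{joins} $y$, by spending one of its squares on that edge. A vertex with nothing to do passes.

The vertices of $H$ are called \textit{labels}, and distances between labels are measured in $H$. An \textit{embedding} is a bijection $\varphi$ from the labels to $[n]$. We identify the labels with $[n]$ and start from the identity embedding. An edge $xy$ of $H$ is \textit{missing} if $\varphi(x)\varphi(y)$ is not in the current graph.

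To repair a set $X$ of labels we use other labels, called \textit{helpers}. Helpers are always chosen at distance at least $3$ from each other and from $X$. A ball of radius $2$ has at most $\Delta^2+1$ labels, so $k|X|$ helpers can be chosen greedily whenever
\begin{equation}\label{eq:helpers}
(k+1)(\Delta^2+1)|X|\le n .
\end{equation}

Finally, we make $H$ regular. Let $d:=\lceil\Delta/2\rceil$. Take $2d+2$ disjoint copies of $H$, and place a $(2d-\deg x)$-regular graph on the copies of each label $x$. The result is a simple $2d$-regular graph $H^+$ on $\nu:=(2d+2)|V(H)|$ vertices which contains $H$ as an induced subgraph. The algorithm simulates the squares of the extra vertices. It only pretends to build the edges outside $H$. By Petersen's theorem, $H^+$ splits into $d$ edge-disjoint $2$-factors. We fix such a decomposition and orient every cycle of every factor cyclically.

\subsection{Proof Overview}

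The strategy has four stages. Let $s$ be a large multiple of $f(n,\Delta)$. In the first stage, which takes time $d$, almost all edges are built. The unbuilt edges are spread at random over their heads, and the heads build them in the second stage. A label now fails with probability $e^{-\Omega(s)}$, so a cluster of more than $s$ failed labels has probability $e^{-\Omega(s^2)}$.

In the third stage, each smaller cluster receives a common pool of $2s$ helpers. Every helper is prepared to replace \textit{any} label of the cluster. This costs each neighbour of the cluster only $2s$ squares, and it reduces the failure probability to $e^{-\Omega(s^2)}$. The few remaining labels, if there are any, are handled by a clean-up algorithm, which we describe first.

\subsection{A Clean-up Algorithm}

\begin{lemma}[Clean-up]\label{lem:cleanup}
Let $\Delta\ge2$. Suppose that, for some embedding, a set $B$ of at most $(2\Delta)^{-10\Delta}n$ labels meets every missing edge. Then $H$ can a.a.s.\ be built in additional time $2$.
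\end{lemma}

\begin{proof}
Split $B$ into $\Delta+1$ independent sets. We treat these one after another, in time $1/\Delta$ each. Let $B_1$ be one of them. Step $j\ge1$ lasts $t_j:=2^{-j}/\Delta$. Put $\sigma_j:=t_j^\Delta$, and let $B_j$ be the set of labels of $B_1$ not repaired before step $j$. We maintain $|B_j|\le\sigma_j^{10}n$, which holds for $j=1$.

By~\eqref{eq:helpers}, each $x\in B_j$ can be given $\sigma_j^{-8}$ helpers of its own. For each helper $z$ of $x$, the vertex $\varphi(z)$ joins the images of the neighbours of $x$, and the image of each neighbour of $z$ joins $\varphi(x)$. If all of this is completed for some $z$, we repair $x$ by exchanging its image with that of one such $z$. No two labels moved in the same step are adjacent. Hence all edges at the moved labels are present afterwards, and no other edge is affected.

A given helper succeeds with probability at least
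\[
e^{-t_j}\frac{t_j^\Delta}{\Delta!}\,(1-e^{-t_j})^\Delta\ge\sigma_j^2\cdot\sigma_j^2,
\]
independently of the others. So the labels of $B_j$ remain unrepaired independently, each with probability at most $\exp(-\sigma_j^{-4})\le 2^{-10\Delta}/4$.

If $\sigma_j^{-4}\ge3\ln n$, then $B_{j+1}=\emptyset$ with probability at least $1-n^{-2}$. Otherwise $\sigma_{j+1}^{10}\ge\sigma_j^{20}\ge(3\ln n)^{-5}$, while $\E|B_{j+1}|\le\sigma_{j+1}^{10}n/4$. By (A2), the bound on $|B_{j+1}|$ then fails with probability at most $n^{-3}$. The first case is reached after $O(\ln\ln n)$ steps. A union bound over the steps and the $\Delta+1\le n$ independent sets completes the proof.
\end{proof}

\subsection{A Balancing Algorithm}

In the first stage, some number $q$ of the $2$-factors form the \textit{reserve}. Each vertex of $H^+$ builds its $q$ outgoing reserve edges in a uniformly random order. These orders are independent, and they have no influence on any other decision. Let $j_x$ be the number of outgoing reserve edges that $x$ has not built by time $d$. The \textit{load} of $y$ is
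\[
\mu(y):=\frac1q\sum_{x}j_x,
\]
where the sum runs over the $q$ in-neighbours of $y$ in the reserve. Conditional on everything except the orders, $\mu(y)$ is the expected number of unbuilt reserve edges with head $y$.

If all factors are in the reserve, then loads have order $\sqrt d$. For large $d$ we need the following improvement, whose proof is postponed to Section~\ref{sec:balance_proof}.

\begin{lemma}[Balancing]\label{lem:balance}
There is an absolute constant $C_1$ with the following property. Let $L\ge C_1\ln\nu$ be an integer and let $d\ge2L$. Then there is a strategy with a reserve of $L$ factors such that, with probability at least $1-\nu^{-20}$, at time $d$ all edges of $H^+$ outside the reserve are built and all loads are at most $20\sqrt L$.
\end{lemma}

\subsection{Proving Theorem~\ref{thm:upper} assuming Lemma~\ref{lem:balance}}

Let $L:=\lceil3C_1\ln n\rceil$, noting that $\nu\le n^3$. Let $s:=\lceil C_0f(n,\Delta)\rceil$, where the absolute constant $C_0$ is sufficiently large. A vertex is \textit{idle} in a period of length $8s$ if it receives fewer than $4s$ squares in that period. By (A1), this has probability at most $e^{-s}$.

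\medskip\noindent\textbf{Stage 1 (time $d$).}
Call a label \textit{overloaded} if its load exceeds $s$. If $d\ge2L$, we apply Lemma~\ref{lem:balance}. Here $\lambda=\ln n$ and $s\ge20\sqrt L$. So a.a.s.\ no label is overloaded and only reserve edges are unbuilt, and we condition on this event. It does not depend on the orders.

If $d<2L$, we put all $d$ factors in the reserve. The $j_x$ are then independent copies of $\max\{d-Z,0\}$, where $Z$ is Poisson with mean $d$. By (A1), $\E e^{\theta j_x}\le2e^{d\theta^2/2}$ for $\theta\ge0$. Taking $\theta=s/d$ and using $d=O(\lambda)$, we get
\begin{equation}\label{eq:overload}
\Prob[\mu(y)>s]\le2^de^{-s^2/2}\le e^{-s^2/3}.
\end{equation}

\medskip\noindent\textbf{Stage 2 (time $8s$).}
Each label builds the unbuilt edges of which it is the head. Call a label \textit{congested} if there are more than $4s$ such edges although it is not overloaded. Let $F$ be the set of labels that are congested or are idle in this stage. At the end of the stage, the head of every missing edge is overloaded or lies in $F$.

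Condition on all of Stage 1 except the orders, and let $Y$ be a set of labels that are not overloaded. The number of unbuilt edges with heads in $Y$ is a sum of independent hypergeometric variables, with mean at most $s|Y|$. By (A2), all labels of $Y$ are congested with probability at most $e^{-s|Y|}$. Idleness is independent of congestion, so every set $Y$ of labels satisfies
\begin{equation}\label{eq:spread}
\Prob[Y\subseteq F]\le(2e^{-s})^{|Y|}\le e^{-s|Y|/2}.
\end{equation}

Link two labels of $F$ if their distance is at most $2$, and call the resulting components \textit{clusters}. A cluster is \textit{small} if it has at most $s$ labels, and \textit{large} otherwise. The square of $H$ has maximum degree at most $\Delta^2$, so it has at most $(e\Delta^2)^s$ connected sets of size $s$ containing a given label $x$. By~\eqref{eq:spread},
\begin{equation}\label{eq:large}
\Prob[x\text{ lies in a large cluster}]\le(e\Delta^2e^{-s/2})^s\le e^{-s^2/3}.
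\end{equation}

\medskip\noindent\textbf{Stage 3 (time $16s$).}
Assume for the moment that
\begin{equation}\label{eq:room}
(2s+1)(\Delta^2+1)|F|\le n.
\end{equation}
By~\eqref{eq:helpers} with $X=F$, each small cluster $Q$ can be given its own set $Z_Q$ of $2s$ helpers. Let $N(Q)$ be the set of labels outside $Q$ with a neighbour in $Q$. The sets $Q\cup N(Q)$ and the closed neighbourhoods of the helpers are pairwise disjoint. The stage has two periods of length $8s$.
\begin{enumerate}
\item[(i)] Every vertex of $N(Q)$ joins all of $Z_Q$, and every neighbour of a helper in $Z_Q$ joins all of $Q$. Let $I_Q$ be the set of vertices of $N(Q)$ that are idle in this period.
\item[(ii)] Every helper in $Z_Q$ joins all of $I_Q$ and all other helpers in $Z_Q$.
\end{enumerate}
A helper is \textit{ready} if none of its neighbours is idle in (i) and it is not idle in (ii). The cluster $Q$ \textit{succeeds} if $|I_Q|\le s$ and at least $s$ of its helpers are ready. Since $|N(Q)|\le s\Delta$, it fails with probability at most
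\begin{equation}\label{eq:fail}
\binom{s\Delta}{s}e^{-s^2}+\binom{2s}{s}\big((\Delta+1)e^{-s}\big)^s\le e^{-s^2/3}.
\end{equation}
Given the first two stages, different clusters fail independently.

Suppose that $Q$ succeeds. Then every ready helper is adjacent to all of $N(Q)$ and to all other helpers in $Z_Q$. Also, each of its neighbours in $H$ is adjacent to all of $Q$. We exchange the images of the labels of $Q$ with those of $|Q|$ distinct ready helpers. All edges at the moved labels are now present, and no other edge is affected.

Let $B$ consist of the overloaded labels, the large clusters and the small clusters that failed. Then $B$ meets every missing edge.

\medskip\noindent\textbf{Stage 4 (time $2$).}
We verify~\eqref{eq:room} and bound $|B|$. By the choice of $C_0$, we have $3e^{-s^2/3}\le e^{-100\lambda}$ and $(2s+1)(\Delta^2+1)\le e^{s/4}$.

If $50\lambda\ge\ln n$, then $s\to\infty$, so~\eqref{eq:room} holds a.a.s.\ by~\eqref{eq:spread} and Markov's inequality. By~\eqref{eq:overload}, \eqref{eq:large} and~\eqref{eq:fail}, the set $B$ is a.a.s.\ empty, and $H$ is built.

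Otherwise $\lambda=\Delta\ln\Delta<(\ln n)/50$, so $d<2L$ and $s=O(\sqrt{\ln n})$. Whether a label is in $F$, is overloaded, or is in a large cluster depends only on the squares and orders within distance $2s+1$ of it in $H^+$. So each such event is independent of all but $(\Delta+2)^{4s+2}=n^{o(1)}$ events of the same kind. By Chebyshev's inequality, each of these three counts a.a.s.\ exceeds its mean by at most $n^{0.55}$. This gives~\eqref{eq:room}. The same estimate applies to the number of labels in failed small clusters, conditional on the first two stages. Since $e^{-20\lambda}n\ge n^{0.6}$, a.a.s.
\[
|B|\le e^{-100\lambda}n+3n^{0.55}\le e^{-20\lambda}n\le(2\Delta)^{-10\Delta}n,
\]
and Lemma~\ref{lem:cleanup} applies.

The total time is at most $d+24s+2=\Delta/2+O(f(n,\Delta))$. \qed

\subsection{Proving Lemma~\ref{lem:balance}}\label{sec:balance_proof}

We release the factors in groups of geometrically decreasing size. Each edge of a new group is assigned to one of its ends, with a bias towards the end that has less work left.

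Let $J:=\lfloor\log_2(d/L)\rfloor\ge1$, and put
\[
d_1:=d-2^{J-1}L,\qquad d_i:=2^{J-i}L\quad(2\le i\le J),\qquad d_{J+1}:=L.
\]
These numbers sum to $d$. They satisfy $d_1\ge d/2$, $L\le d_{i+1}\le d_i\le6d_{i+1}$, $d_J\le3L$ and $\sum_{i\ge2}1/d_i\le3/L$. Partition the factors uniformly at random into groups of these sizes. Group $J+1$ is the reserve. For $i\le J$, let $P_i$ be the adjacency matrix of the union of group $i$, divided by $2d_i$. It is doubly stochastic, with entries at most $1/(2d_i)$. Let $P_{J+1}$ be the identity matrix.

Period $i$ runs from $T_{i-1}$ to $T_i$, where
\[
T_0:=0,\qquad T_i:=d_1+\dots+d_i-d_i/20\quad(1\le i\le J),\qquad T_{J+1}:=d.
\]
Its length is at most $1.3d_i$. At its start, each edge of group $i$ is appended to the queue of one of its ends. Every vertex builds the edges of its queue in order. Let $A_x(i)$ be the number of edges of the first $i$ groups assigned to $x$, and let $Z_x(i)$ be the number of squares on $x$ up to time $T_i$. Define the \textit{backlog}
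\[
b_x(i):=A_x(i)-Z_x(i)-(d_1+\dots+d_i-T_i),\qquad b_x(0):=0.
\]
For $i\le J$, each edge $xy$ of group $i$ is independently assigned to $x$ with probability
\begin{equation}\label{eq:bias}
\frac12+\frac{b_y(i-1)-b_x(i-1)}{2d_i},
\end{equation}
truncated to $[0,1]$, and to $y$ otherwise. Reserve edges are assigned to their tails, in random order.

Condition on the partition. Let $\xi(i)$ be the difference between the vector $b(i)$ and its conditional expectation at the end of period $i-1$. If no truncation occurs in period $i$, this expectation is $P_ib(i-1)$. So, until the first truncation, $b$ agrees with the solution of
\[
\tilde b(i)=P_i\tilde b(i-1)+\xi(i),\qquad\tilde b(0)=0 .
\]

Let $a$ be a nonnegative row vector with sum at most $1$, fix $i$, and put $a^{(j)}:=aP_i\cdots P_{j+1}$ for $j\le i$. Then $a\tilde b(i)=\sum_{j\le i}a^{(j)}\xi(j)$. We claim that
\begin{equation}\label{eq:mgf}
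\E\exp\big(\theta\,a\tilde b(i)\big)\le\exp\Big(2\theta^2\sum_{j\le i}d_j\|a^{(j)}\|_\infty\Big)\qquad\text{if }|\theta|\,\|a\|_\infty\le1 .
\end{equation}
Indeed, given the past, $a^{(j)}\xi(j)$ is a sum of independent centred terms. An edge $yz$ of group $j$ gives a term with range at most $|a^{(j)}_y-a^{(j)}_z|$, and the squares of these ranges sum to at most $2d_j\|a^{(j)}\|_2^2$. A vertex $y$ gives $-a^{(j)}_y$ times a centred Poisson variable of variance at most $1.3d_j$. By Hoeffding's lemma and (A1), the conditional moment generating function is at most $\exp(2\theta^2d_j\|a^{(j)}\|_2^2)$. As $\|a^{(j)}\|_2^2\le\|a^{(j)}\|_\infty$, this proves~\eqref{eq:mgf}.

\medskip\noindent\textit{The edges outside the reserve.}
Let $i\le J$ and let $a$ be the indicator of a vertex $x$. For $j<i$ we have $\|a^{(j)}\|_\infty\le1/(2d_{j+1})$. So the sum in~\eqref{eq:mgf} is at most $d_i+3J\le2d_i$, and $\theta=\pm1/160$ gives
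\[
\Prob\big[|\tilde b_x(i)|>d_i/20\big]\le2e^{-L/6400}.
\]
Also, $\Prob[\xi_x(J+1)>L/2]\le e^{-L/10}$ by (A1). Suppose that none of these events occurs, for any $x$ and $i$. By induction,~\eqref{eq:bias} always lies in $[0.2,0.8]$, so $b=\tilde b$. Moreover $A_x(i)\ge Z_x(i)$ for all $i\le J$, so no square up to time $T_J$ finds an empty queue. The queue of $x$ at time $d$ therefore has length $\max\{b_x(J+1),0\}\le d_J/20+L/2\le L$. Thus only reserve edges are unbuilt, and
\begin{equation}\label{eq:jx}
j_x=\max\{\tilde b_x(J+1),0\}.
\end{equation}

\medskip\noindent\textit{The loads.}
Fix $y$, let $S_y$ be its set of in-neighbours in the reserve, and take $i=J+1$ and $a=\mathbf 1_{S_y}/L$. We first use the randomness of the partition to show that, except with probability $\nu Je^{-L}$,
\begin{equation}\label{eq:flat}
\|a^{(j)}\|_\infty\le\frac2d+\frac{L}{d_{j+1}d_{j+2}}\qquad(1\le j\le J-1).
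\end{equation}
Expose groups $j+2,\dots,J+1$. They determine $a^{(j+1)}$, whose entries are at most $1/d_{j+2}$. Fix a vertex $z$, and give each unexposed factor a weight equal to the sum of $a^{(j+1)}$ over the two neighbours of $z$ in that factor. The weights are at most $2/d_{j+2}$ and sum to at most $1$. Now $2d_{j+1}a^{(j)}_z$ is the total weight of $d_{j+1}$ factors sampled without replacement from at least $d/2$. Its mean is at most $2d_{j+1}/d$. By (A2), it is at most $4d_{j+1}/d+2L/d_{j+2}$, except with probability $e^{-L}$. This gives~\eqref{eq:flat}.

Under~\eqref{eq:flat}, the sum in~\eqref{eq:mgf} is at most
\[
\frac{d_{J+1}+d_J}{L}+2+6L\sum_{j\le J-1}\frac1{d_{j+2}}\le24 .
\]
By monotonicity, the same holds for $a=\mathbf 1_S/L$ with $S\subseteq S_y$. Taking $\theta=20\sqrt L/96$, we find that $a\tilde b(J+1)>20\sqrt L$ has probability at most $e^{-2L}$. By~\eqref{eq:jx}, $\mu(y)$ is the maximum of $a\tilde b(J+1)$ over the $2^L$ choices of $S$.

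Summed over all vertices and periods, the probabilities of the exceptional events total at most $\nu^{-20}$ if $C_1$ is large. \qed

\section{Proof of Theorem~\ref{thm:lower}}

\subsection{The Graph and a Reference Copy}

Let $K:=\lfloor\Delta/6\rfloor$ and $N:=\lfloor n/K\rfloor$. For an absolute constant $\alpha>0$ and all large $N$, there is a $6$-regular graph $\Gamma$ on $N$ vertices, of girth at least $5$, such that
\begin{equation}\label{eq:sparse}
\text{every set of $y$ vertices, $1\le y\le\alpha N$, spans fewer than $3y/2$ edges.}
\end{equation}
Indeed, in the pairing model the probability that~\eqref{eq:sparse} fails for a given $y$ is at most $\binom Ny2^{6y}(2y/N)^{3y/2}\le(O(1)\sqrt{y/N})^y$, and these bounds sum to $o(1)$. The probability of having no cycle of length at most $4$ tends to a positive limit~\cite[Chapter 9]{JLR}.

To obtain $H$, replace each vertex of $\Gamma$ by an independent \textit{class} of $K$ vertices and each edge by a complete bipartite graph, and add $n-NK$ isolated vertices. The maximum degree is $6K\le\Delta$, and
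\[
e(H)=3K^2N\ge\Delta n/2-3n.
\]

Let $\tau:=10^{-4}$. We choose a large constant $C_2$, then a small constant $c_1>0$, and then a large $\Delta_0$. Put
\[
s:=\begin{cases}
\lfloor c_1\sqrt\lambda\rfloor&\text{if }\Delta\le e^{\sqrt{\ln n}},\\
\lfloor(\ln K)/10\rfloor&\text{otherwise,}
\end{cases}
\qquad w:=\lfloor s/C_2\rfloor .
\]
Then $w-3=\Omega(f(n,\Delta))$. So it suffices to show that any given strategy a.a.s.\ fails to build $H$ in $e(H)+wn$ rounds. Note that $s\le K^{0.6}$.

Call the last $sn$ of these rounds \textit{late}. Let $G_0$ be the graph before the late rounds, and $G$ the graph after them. We condition on the history up to $G_0$. Success is impossible unless some copy $H_0$ of $H$ in $K_n$ has at most $sn$ edges outside $G_0$. Fix such a \textit{reference copy}, with classes $V_c$ for $c\in V(\Gamma)$. We refer to $c$ itself as a class, and write $N_0(c)$ for the union of the six classes adjacent to $V_c$. Since $e(G_0)\le e(H)-(s-w)n$,
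\begin{equation}\label{eq:reference}
|E(H_0)\setminus E(G_0)|\ge(s-w)n,\qquad|E(G_0)\setminus E(H_0)|\le wn .
\end{equation}

A vertex $v\notin N_0(c)$ is a \textit{candidate} at $c$ once it has at least $\tau K$ neighbours in $V_c$. It is an \textit{early} candidate if this holds in $G_0$, and a \textit{late} candidate otherwise. Define $g_c$ so that $\tau Kg_c$ is the sum of the degrees of the vertices of $V_c$ in $G_0-E(H_0)$. There are at most $g_c$ early candidates at $c$, and by~\eqref{eq:reference},
\begin{equation}\label{eq:sumg}
\sum_cg_c\le\frac{2wn}{\tau K}.
\end{equation}

Call $c$ \textit{normal} if at most $2sK$ late squares land in $V_c$, and every vertex spends fewer than $\tau K/2$ late squares on edges to $V_c$. If $c$ is normal, then each candidate at $c$ has at least $\tau K/2$ edges to $V_c$ that lie in $G_0$ or have a late square in $V_c$. Hence
\begin{equation}\label{eq:candidates}
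\text{a normal class $c$ has at most $2g_c+4s/\tau$ candidates in $G$.}
\end{equation}
Let $z$ denote the number of classes that are not normal.

Call $c$ \textit{crowded} if $g_c>\tau K/4$. A normal class that is not crowded has at most $\tau K$ candidates. Let $P$ consist of the crowded classes and their neighbours in $\Gamma$. Obtain $P^*$ from $P$ by repeatedly adding any class with at least two neighbours in the current set. By~\eqref{eq:sumg}, $|P|=O(wn/K^2)$, so $4|P|\le\alpha N$. If $P\ne\emptyset$, then $3|P|$ additions would produce $4|P|$ vertices spanning at least $6|P|$ edges, contrary to~\eqref{eq:sparse}. Therefore
\begin{equation}\label{eq:closure}
|P^*|\le4|P|=O(wn/K^2).
\end{equation}
The set $P^*$ is determined before the late rounds.

\subsection{The Structure of a Completed Copy}

In this subsection we suppose that $G$ contains a copy $H'$ of $H$. Let $\ell(x)$ be the number of edges of $H_0$ at $x$ that are not in $H'$. Call $c$ \textit{sound} if $\sum_{x\in V_c}\ell(x)\le K^2/100$.

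If $c$ is sound, then at least $0.9K$ vertices $x\in V_c$ have $\ell(x)\le K/10$. Any two of them have at least $5.8K$ common neighbours in $H'$. Vertices in different classes of $H'$ have at most $K$, because $\Gamma$ has no $4$-cycle. So $H'$ has a class $V'_c$ with
\[
|V'_c\cap V_c|\ge0.9K.
\]
If $c$ and $c'$ are adjacent and both sound, then a vertex $x\in V_c$ with $\ell(x)\le K/10$ has an $H'$-neighbour in $V'_{c'}$. Thus $V'_c$ and $V'_{c'}$ are completely joined in $H'$.

\begin{claim}\label{cl:sound}
At most $18z$ classes outside $P^*$ are unsound.
\end{claim}

\begin{proof}
We first show that soundness spreads. Let $c$ and $c'$ be adjacent classes with at most $\tau K$ candidates each, and suppose that $c$ is sound. Let $M$ be the set of the $6K$ neighbours of $V'_c$ in $H'$. Every vertex of $M\setminus N_0(c)$ is a candidate at $c$. So $|N_0(c)\setminus M|=|M\setminus N_0(c)|\le\tau K$, and the vertices of $V_{c'}\setminus M$ contribute at most $6\tau K^2$ to $\sum_{x\in V_{c'}}\ell(x)$.

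A vertex $x\in V_{c'}\cap M$ has degree $6K$ in both $H_0$ and $H'$. So $\ell(x)$ equals the number of its $H'$-neighbours outside $N_0(c')$. At most $36K$ vertices have an $H'$-neighbour in $M$. Each of them that lies outside $N_0(c')$ has fewer than $\tau K$ neighbours in $V_{c'}$, unless it is a candidate at $c'$. Altogether,
\[
\sum_{x\in V_{c'}}\ell(x)\le6\tau K^2+36\tau K^2+\tau K^2<K^2/100,
\]
so $c'$ is sound.

Now let $Y$ be the set of unsound classes outside $P^*$. By~\eqref{eq:reference}, at most $2sn$ edges of $H'$ lie outside $H_0$, and equally many edges of $H_0$ lie outside $H'$. Hence $|Y|\le400sn/K^2\le\alpha N$. Let $R$ consist of the classes that are not normal and their neighbours, so that $|R|\le7z$. A class in $Y\setminus R$ and all its neighbours are normal and not crowded. By the above, its six neighbours are unsound. At most one of them lies in $P^*$, so at least five lie in $Y$. Now~\eqref{eq:sparse} gives $5(|Y|-|R|)\le3|Y|$, whence $|Y|\le5|R|/2\le18z$.
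\end{proof}

\subsection{Sites}

For an edge $ab$ of $\Gamma$, let $m(ab)$ be the number of pairs in $V_a\times V_b$ that are not edges of $G_0$. Let $D_i(ab)$ be the set of classes within distance $i$ of $\{a,b\}$, and put $g(ab):=\sum_{c\in D_2(ab)}g_c$. We write $m$, $D_i$ and $g$ when $ab$ is clear. Note that $|D_1|=12$ and $|D_2|\le62$, and that each class lies in $D_2(ab)$ for at most $222$ edges $ab$.

We call $ab$ a \textit{site} if
\begin{equation}\label{eq:site}
m\ge K(s/10+10g)\qquad\text{and}\qquad D_2\cap P^*=\emptyset .
\end{equation}
A site is a place with much unfinished work compared with the number of substitutes prepared nearby.

\begin{claim}\label{cl:sites}
There is a family $\mathcal A$ of at least $n/K^3$ sites whose sets $D_2$ are pairwise disjoint.
\end{claim}

\begin{proof}
By~\eqref{eq:sumg} and~\eqref{eq:closure}, the sum of $m(ab)$ over the edges that are not sites is at most
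\[
3N\cdot\frac{Ks}{10}+2220K\sum_cg_c+222|P^*|K^2\le0.3sn+O(wn).
\]
If $C_2$ is large, then~\eqref{eq:reference} shows that the sum over the sites is at least $sn/2$. So there are at least $sn/(2K^2)$ sites. Each conflicts with at most $62\cdot222$ others, and $\mathcal A$ can be chosen greedily.
\end{proof}

We fix $\mathcal A$ before the late rounds. Call a site \textit{light} if $m\le30sK/\tau$. By~\eqref{eq:site}, a light site has $g\le3s/\tau$.

If $H'$ exists, call a site \textit{clean} if all classes of $D_2$ are normal and sound. By Claim~\ref{cl:sound},
\begin{equation}\label{eq:clean}
\text{all but at most $19z$ sites of $\mathcal A$ are clean.}
\end{equation}
For a sound class $c$, the vertices of $V'_c\setminus V_c$ \textit{enter} $c$, and those of $V_c\setminus V'_c$ \textit{leave} $c$. Equally many vertices enter and leave.

\begin{claim}\label{cl:clean}
Suppose that $H'$ exists, and let $ab$ be a clean site.
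\begin{enumerate}
\item[(i)] If $v$ enters $a$ or $b$, then $v$ is a candidate at some $c\in D_1$ such that every vertex of $V_c$ not adjacent to $v$ in $G$ leaves $c$.
\item[(ii)] At most $2g+8s/\tau$ vertices leave any one class of $D_1$.
\item[(iii)] The site is light.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $v$ enters $c_0\in D_1$. For each neighbour $c$ of $c_0$, the vertex $v$ is adjacent to all of $V'_c$. Since $v\notin V_{c_0}$ and $\Gamma$ has no $4$-cycle, $v\in N_0(c)$ for at most one such $c$. So $v$ is a candidate at five or more of the six neighbours. This proves (i). It also shows that, for any two fixed neighbours of $c_0$, every vertex entering $c_0$ is a candidate at one of them. Thus (ii) follows from~\eqref{eq:candidates}.

By (ii), at least $m-K(4g+16s/\tau)$ of the pairs counted by $m$ are edges of $H'$. Each of them used a late square in $V_a\cup V_b$, and there are at most $4sK$ such squares. As $4gK\le0.4m$, we get $0.6m\le(16/\tau+4)sK$, which implies (iii).
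\end{proof}

\subsection{The Case $\Delta\le e^{\sqrt{\ln n}}$}

For each light site $ab\in\mathcal A$ we maintain a set of \textit{forbidden pairs}. Let $u:=\lceil m/K\rceil\le30s/\tau$ and $k:=2000/\tau$.
\begin{enumerate}
\item[(a)] The $m$ non-edges between $V_a$ and $V_b$ form a bipartite graph of maximum degree at most $K$. By K\H{o}nig's theorem, it has a matching of size $u$. The pairs of one such matching are forbidden from the start.
\item[(b)] When a vertex $v$ becomes a late candidate at some $c\in D_1$, we pick $k$ \textit{blockers} in $V_c\setminus\{v\}$ that are not adjacent to $v$ and have not been blockers before. The pairs between $v$ and these blockers are forbidden from then on. This is done only for the first $54s/\tau$ such events at the site.
\end{enumerate}
The choice in (b) is possible, because $v$ has just $\lceil\tau K\rceil$ neighbours in $V_c$ at that moment and only $O(s)$ blockers are ever picked. If all classes of $D_1$ are normal, then~\eqref{eq:candidates} allows at most $2g+48s/\tau\le54s/\tau$ events, so every late candidate gets blockers.

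A site \textit{dies} when one of its forbidden pairs is added to the graph. Sites that are not light have no forbidden pairs and never die.

\begin{claim}\label{cl:survive}
A.a.s.\ more than $19z$ sites of $\mathcal A$ are alive after the late rounds.
\end{claim}

\begin{proof}
The forbidden pairs of a site cover at most $C_3s$ vertices, where $C_3$ depends only on $\tau$. So, whatever the strategy does, a living site dies in the next round with probability at most $p:=C_3s/n$. A forbidden pair has an end in a class of $D_1$, so at most two sites die in any round.

Let $X_t$ be the number of living sites after $t$ late rounds. Then $X_t\ge(1-p)X_{t-1}+\zeta_t$, where the $\zeta_t$ are martingale differences with $|\zeta_t|\le2$. Hence
\[
X_{sn}\ge(1-p)^{sn}|\mathcal A|+\sum_{t\le sn}(1-p)^{sn-t}\zeta_t.
\]
The sum has mean $0$ and variance at most $4sn$. With $\pi:=e^{-2C_3s^2}$, it follows that a.a.s.
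\begin{equation}\label{eq:alive}
X_{sn}\ge\pi K^{-3}n-n^{0.55}.
\end{equation}

Let $Z_v$ be the number of late squares on $v$, and put $h:=\tau K/2$. For every strategy,
\[
z\le\#\Big\{c:\sum_{v\in V_c}Z_v>2sK\Big\}+\sum_v\lfloor Z_v/h\rfloor .
\]
By (A3) and $s\le K^{0.6}$, we have $\E\lfloor Z_v/h\rfloor\le2(es/h)^h\le e^{-\tau K\ln K/6}$. Moving one square changes the right-hand side above by at most $2$. So (A3) and (A4) give, a.a.s.,
\begin{equation}\label{eq:abnormal}
z\le\big(e^{-sK/3}+e^{-\tau K\ln K/6}\big)n+n^{0.55}.
\end{equation}

We choose $c_1$ so small that $2C_3s^2\le\min\{\tau K\ln K/12,\ (\ln n)/10\}$. As $K$ is large, we also have $2C_3s^2\le sK/6$, and the bracket in~\eqref{eq:abnormal} is at most $\pi K^{-4}$. Finally, $K=n^{o(1)}$, so $\pi K^{-3}n\ge n^{0.8}$. The claim follows by comparing~\eqref{eq:alive} with~\eqref{eq:abnormal}.
\end{proof}

Suppose that the event of Claim~\ref{cl:survive} holds and that $H'$ exists. By~\eqref{eq:clean}, some living site $ab$ is clean. It is light by Claim~\ref{cl:clean}(iii). None of the $u$ pairs in (a) is an edge of $G$, so at least $u$ vertices leave $a$ or $b$. Hence at least $u$ vertices enter $a$ or $b$.

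Assign to each entering vertex $v$ a class $c\in D_1$ as in Claim~\ref{cl:clean}(i). For at most $g\le u/10$ of them, $v$ is an early candidate at $c$. Each of the others has $k$ blockers of its own in $V_c$. These are still not adjacent to $v$ in $G$, so they all leave $c$. The number of vertices leaving the classes of $D_1$ is therefore at least
\[
0.9ku\ge0.9k(s/10+10g)>12(2g+8s/\tau).
\]
This contradicts Claim~\ref{cl:clean}(ii). So a.a.s.\ $H'$ does not exist.

\subsection{The Case $\Delta>e^{\sqrt{\ln n}}$}

Now $K\ge\ln^{10}n$, $s\le(\ln n)/20$ and $e^{-2s}\ge K^{-1/5}$. By (A3), a.a.s.\ no vertex receives more than $2\ln n$ late squares, and $z=0$.

Suppose that at least $\sqrt K$ disjoint sets, each of one or two vertices, are specified at some moment during the late rounds. Each set receives no further square with probability at least $(1-2/n)^{sn}\ge K^{-1/5}/2$. By (A5), with probability at least $1-n^{-3}$,
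\begin{equation}\label{eq:silent}
\text{at least $K^{1/4}$ of the specified sets receive no further square.}
\end{equation}

Fix one site $ab\in\mathcal A$. Let $M$ be the graph formed by the $m$ non-edges of $G_0$ between $V_a$ and $V_b$. Let $X$ be the set of vertices of degree at least $\sqrt K$ in $M$. If $|X|\le g$, then $M-X$ has at least $m-gK\ge K$ edges, so it has a matching of size at least $\sqrt K$ by K\H{o}nig's theorem. A.a.s.,~\eqref{eq:silent} holds for each of the following families:
\begin{enumerate}
\item[(a)] the non-neighbours of $v$ in $V_c$ at the moment when $v$ becomes a late candidate at $c\in D_1$, for every such pair $(v,c)$;
\item[(b)] the neighbours of $x$ in $M$, for every $x\in X$;
\item[(c)] the edges of one such matching, if $|X|\le g$.
\end{enumerate}
The families in (b) and (c) are specified before the late rounds begin.

Suppose that all these events hold and that $H'$ exists. By~\eqref{eq:clean} and Claim~\ref{cl:clean}, the site is clean, $g=O(\ln n)$, and $O(\ln n)$ vertices leave each class of $D_1$. By (a), a late candidate at $c\in D_1$ ends with at least $K^{1/4}-2\ln n=\omega(\ln n)$ non-neighbours in $V_c$. So Claim~\ref{cl:clean}(i) shows that only early candidates enter $a$ or $b$. Hence at most $g$ vertices leave $a$ or $b$, and every edge of $M$ that avoids them belongs to $G$.

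If $|X|>g$, then some $x\in X$ does not leave its class. By (b), at least $K^{1/4}-2\ln n>g$ edges of $M$ at $x$ are absent from $G$, a contradiction. If $|X|\le g$, then (c) gives $K^{1/4}>g$ disjoint edges of $M$ that are absent from $G$, again a contradiction. This completes the proof of Theorem~\ref{thm:lower}. \qed

\section{Proof of Theorem~\ref{thm:clique}}\label{sec:clique}

By Theorem~\ref{thm:upper}, we may assume that $r$ is large. Split all but fewer than $r^2$ vertices into \textit{blocks} of size $r^2$. Split each block into $r$ \textit{rows} of size $r$, and choose a \textit{leader} in each row. A block is \textit{complete} if its rows are cliques and its leaders also form a clique.

In each block, the leaders form a set of size $r$, and the rows without their leaders form $r$ sets of size $r-1$. We apply Lemma~\ref{lem:balance} in parallel to the complete graphs on all these disjoint sets. Here $r\le\nu\le r^3$, so we may take $L=\lceil3C_1\ln r\rceil$. This takes time at most $r/2$. For a further time $8L$, each vertex builds its at most $L$ remaining reserve edges and joins the leader of its row. The blocks are then complete independently, and each is incomplete with probability at most $(r+1)r^{-20}+r^2e^{-L}\le r^{-10}$.

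A.a.s.\ the fraction of incomplete blocks is at most $2r^{-10}$. So each row $Q=\{x_1,\dots,x_r\}$ of an incomplete block can be given $r^5$ complete blocks of its own. For time $3\ln r$, in each of these blocks, the non-leaders of the $i$th row join $x_i$. A given block finishes this task with probability at least $1-r^2r^{-3}\ge1/2$. If it does, then the block and $Q$ together have a $K_r$-factor: each $x_i$ replaces the leader of the $i$th row, and the leaders form the remaining clique.

The rows $Q$ therefore fail to be absorbed independently, each with probability at most $2^{-r^5}$. A.a.s.\ disjoint copies of $K_r$ cover all but at most $2^{-r^5}n+o(n)\le(2r)^{-10r}n$ vertices. Lemma~\ref{lem:cleanup} with $\Delta=r-1$ completes the factor. The total time is $r/2+O(\ln r)$. \qed

\section{Conclusion and Open Problems}

We have found the order of the worst-case excess over $\Delta n/2$ for all large $\Delta\le\sqrt n$. For constant $\Delta$, the next step would be to show that $\sup_HC_H=\Delta/2+(\kappa+o(1))\sqrt{\Delta\ln\Delta}$ for some constant $\kappa$, and to identify it.

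Theorems~\ref{thm:lower} and~\ref{thm:clique} show that graphs of the same degree can have very different excesses. The hard graphs have two features. Their twins force all substitutes to compete for the same squares, and their expansion prevents a damaged region from being replaced as a whole. Clique factors have only the first feature, and random regular graphs have only the second. Is the excess for a random $\Delta$-regular graph at most $n$ times a power of $\ln\Delta$? It would also be interesting to know the excess for the $k$th power of a Hamiltonian cycle, and whether the term $\ln r$ in Theorem~\ref{thm:clique} is necessary.

\appendix

\section{Concentration Inequalities}

Where no other source is given, see~\cite[Chapter 2]{JLR}.

\begin{enumerate}
\item[(A1)] Let $Z$ be Poisson with mean $\mu$. Then $\E e^{\theta(\mu-Z)}\le e^{\mu\theta^2/2}$ for $\theta\ge0$, and $\E e^{\theta(\mu-Z)}\le e^{\mu\theta^2}$ for $|\theta|\le1$. In particular, $\Prob[Z\le\mu-t]\le e^{-t^2/(2\mu)}$ for $t\ge0$.

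\item[(A2)] Let $X$ be a sum of independent random variables with values in $[0,\beta]$. Then $\E e^{X/\beta}\le e^{2\E X/\beta}$, so $\Prob[X\ge2\E X+t\beta]\le e^{-t}$. By~\cite[Theorem 4]{Hoeffding}, the same holds if $X$ is the total of several independent samples, each drawn without replacement from a list of numbers in $[0,\beta]$.

\item[(A3)] If $Z$ is binomial with mean $\mu$, then $\Prob[Z\ge2\mu]\le e^{-\mu/3}$, and $\Prob[Z\ge t]\le(e\mu/t)^t$ for $t>0$.

\item[(A4)] Let $X$ be a function of $m$ independent variables which changes by at most $\beta$ when one variable is changed. Then $\Prob[X\ge\E X+t]\le e^{-t^2/(2m\beta^2)}$ for $t\ge0$.

\item[(A5)] Throw balls independently into bins, and let $X$ be the number of empty bins in a given collection of bins. The indicators of emptiness are negatively associated, and $\Prob[X\le\E X/2]\le e^{-\E X/8}$; see~\cite{DR}.
\end{enumerate}

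\end{document}
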